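\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue!50!black]{hyperref}
\usepackage{xcolor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bm}{\underline{b}}

\begin{document}

\title{Continuity of the free boundary in the\\ inverse first-passage problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse first-passage problem asks for a curve which Brownian motion first crosses at a time with a prescribed law. A semicontinuous solution is known to exist for every law. We determine exactly which laws give a continuous curve: they are the non-atomic laws satisfying a one-sided form of Fernique's majorising measure condition. We also give necessary and sufficient conditions for the curve to have a limit at time zero, and for it to be H\"older continuous with exponent $1/2$. The curve is treated as the free boundary of an obstacle problem for the cumulative surviving mass.
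\end{abstract}

\section{Introduction and main results}

Let $B$ be a standard Brownian motion with $B_0=0$, and let $T\in(0,\infty]$. For a function $b:(0,T)\to(-\infty,\infty]$, put
\[
\tau=\inf\{t\in(0,T): B_t\ge b_t\},\qquad \inf\emptyset=\infty .
\]
We call $b$ a \emph{boundary} if it is lower semicontinuous and $\tau>0$ almost surely. Its \emph{first-passage law} is the measure $\mu(A)=\P(\tau\in A)$ on $(0,T)$. The inverse first-passage problem is to find $b$ when $\mu$ is given. In this class of functions the problem has been solved:
\begin{quote}
\textbf{(E)} (Ekstr\"om and Janson \cite{EJ16}.) If $\mu$ is a probability measure on $(0,\infty)$ and $T=\sup\operatorname{supp}\mu$, then there is a unique boundary on $(0,T)$ whose first-passage law is the restriction of $\mu$ to $(0,T)$.
\end{quote}
The boundary given by (E) can be infinite or very irregular. In its classical form, which goes back to Shiryaev, the problem asks for a \emph{continuous} curve. We identify the laws for which such a curve exists.

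For $0<h\le t<T$ and $0<\delta\le t$, define
\begin{equation}\label{defI}
\ell(t,h)=\log\frac1{\mu((t-h,t])}\in[0,\infty],\qquad
\I(t,\delta)=\int_0^\delta\sqrt{\frac{\ell(t,h)}{h}}\,\dd h .
\end{equation}
Note that $\ell(t,h)$ is non-increasing in $h$.

\begin{thm}\label{thm:cont}
Let $b$ be a boundary with first-passage law $\mu$, and let $t_0\in(0,T)$. Then $b$ is finite and continuous at $t_0$ if and only if
\begin{equation}\label{crit}
\mu(\{t_0\})=0\qquad\text{and}\qquad \lim_{(t,\delta)\to(t_0,0)}\I(t,\delta)=0 .
\end{equation}
In addition:
\begin{itemize}
\item For $t\in(0,T)$, we have $b_t<\infty$ if and only if $\I(t,t)<\infty$.
\item For $0<s<t<T$, we have $b_t\le b_s+4\,\I(t,t-s)$.
\item Let $\alpha\in(0,1/2)$. The boundary is finite near $t_0$ and satisfies a bound $b_t-b_s\le C(t-s)^\alpha$ for all $s<t$ near $t_0$ if and only if a bound $\ell(t,h)\le C'h^{2\alpha-1}$ holds for all $t$ near $t_0$ and all small $h$.
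\end{itemize}
\end{thm}

At time zero, the cost of travelling from the origin to the boundary has to be subtracted from $\ell$.

\begin{thm}\label{thm:zero}
Let $b$ be a boundary with first-passage law $\mu$, and let $a\in[0,\infty)$. Then $b_t\to a$ as $t\searrow0$ if and only if
\[
\J_a(t):=\int_0^t\sqrt{\frac1h\Big|\ell(t,h)-\frac{a^2}{2t}\Big|}\;\dd h\longrightarrow0\qquad\text{as }t\searrow0 .
\]
\end{thm}

Combining these two theorems with (E) answers the classical question for every law. This is our only use of (E).

\begin{cor}\label{cor}
Let $\mu$ be a probability measure on $(0,\infty)$ and $T=\sup\operatorname{supp}\mu$. There is a continuous boundary $b:(0,T)\to\R$ with $\P(\tau\le t)=\mu((0,t])$ for all $t<T$ if and only if $\mu$ has no atom in $(0,T)$ and
\[
\lim_{\delta\to0}\ \sup_{t\in K}\ \I(t,\delta)=0\qquad\text{for every compact }K\subset(0,T).
\]
This boundary extends continuously to $[0,T)$ if and only if $\J_a(t)\to0$ as $t\searrow0$ for some $a\ge0$, and then $b_0=a$.
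\end{cor}

The last main result concerns the exponent $1/2$, which is the one preserved by Brownian scaling. Here $|I|$ denotes the length of an interval $I$.

\begin{thm}\label{thm:half}
Let $b$ be a boundary with first-passage law $\mu$, and let $t_0\in(0,T)$. Then $b$ is finite and H\"older continuous with exponent $1/2$ in a neighbourhood of $t_0$ if and only if there are $C,N<\infty$, $\epsilon>0$ and a neighbourhood $U$ of $t_0$ such that, for all non-degenerate intervals $I\subset J\subset U$, we have $\mu(J)>0$ and
\begin{equation}\label{doub}
\frac1C\Big(\frac{|I|}{|J|}\Big)^{N}\le\frac{\mu(I)}{\mu(J)}\le C\Big(\frac{|I|}{|J|}\Big)^{\frac12+\epsilon}.
\end{equation}
\end{thm}

Thus the condition is that $\mu$ is locally doubling, with lower dimension strictly greater than $1/2$. Three examples show how the criteria are used.
\begin{itemize}
\item Let $\phi(r)=r^{-1}(\log(1/r))^{-\beta}$, and let $\mu$ have density comparable to $e^{-\phi(|t-t_0|)}$ near $t_0$. For $t$ near $t_0$ and small $h$, we have $\ell(t,h)\le\phi(h/4)+\log(C/h)$ and $\ell(t_0,h)\ge\phi(h)$. So $b$ is continuous at $t_0$ if $\beta>2$, and $b_{t_0}=\infty$ if $\beta\le2$. In both cases the density can be smooth with a single zero.
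\item If the density is comparable to $|t-t_0|^\beta$ near $t_0$, with $\beta>-1$, then $b$ is continuous near $t_0$. It is $\frac12$-H\"older there exactly when $\beta>-1/2$. The case $\beta=0$ covers all measurable densities lying between two positive constants.
\item Suppose that on some interval, $\mu$ divides the mass of each triadic subinterval among its thirds in proportions $p,1-2p,p$, where $p\in(0,1/2)$ and $p\ne1/3$. Then $\mu$ is singular there, and $b$ is continuous in the interior. It is locally $\frac12$-H\"older exactly when $\max(p,1-2p)<3^{-1/2}$.
\end{itemize}

\subsection*{Motivation and related works}

Shiryaev posed the inverse problem for the exponential law in 1976; see \cite{Pes02,ZS09} for its formulation with continuous curves and for its history. Anulova \cite{Anu80} constructed a closed barrier for reflected Brownian motion and an arbitrary law. Cheng, Chen, Chadam and Saunders \cite{CCCS06,CCCS11} proved existence and uniqueness for diffusions and non-atomic laws, by way of a variational inequality. Ekstr\"om and Janson \cite{EJ16} proved (E) and connected the problem with optimal stopping. Further existence and uniqueness results are in \cite{KK23,KS25}, and recent links with particle systems are in \cite{Mer26}.

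The closest earlier results on regularity are sufficient conditions. Continuity is proved in \cite{CCCS11,EJ16} for non-atomic laws with a local lower bound $\mu(I)\ge c|I|$, and higher regularity is proved in \cite{CCS22} for smooth positive densities. To our knowledge, no necessary and sufficient condition for continuity was known. Theorem~\ref{thm:cont} shows that the linear lower bound can be weakened as far as $\mu(I)\ge \exp\{-|I|^{-1}(\log(1/|I|))^{-\beta}\}$ with $\beta>2$, and no further on this scale.

Our method has points in common with the work of Berestycki, Brunet, Nolen and Penington \cite{BBNP21} on the Brownian bees free boundary problem, in which the radius of a ball is adjusted so as to conserve mass. They integrate the density in space, which turns the mass constraint into an obstacle, and they trap the resulting function between solutions of the linear equation. They then prove continuity of the radius in two stages: a one-sided bound on its outward motion, followed by a separate argument against inward jumps. We use similar comparisons, and our proof of continuity has the same two stages. In \cite{BBNP21} the surviving fraction decays at a constant rate, and a single comparison function gives a one-sided H\"older bound with any exponent below $1/2$. Here the loss of mass is an arbitrary measure. We therefore make one comparison at each dyadic time scale, and we show that the sum of the resulting bounds cannot be improved. For the first-passage problem itself, the obstacle formulation is already in \cite{CCCS06}.

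Two other sets of ideas should be credited. After the substitution $h=r^2$, the integral $\I$ becomes the majorising measure integral of Fernique and Talagrand \cite{Fer75,Tal87} for the Brownian metric, with each ball replaced by its past half. Our sum over scales is a form of their chaining argument. Secondly, $\mu$ is the caloric measure of the region below $b$. The doubling property of caloric measure for $\frac12$-H\"older boundaries is classical \cite{Wu79,FGS86,FSY99}, as is the possibility that it is singular \cite{KW80}. We reprove doubling because the argument is short in this setting; Lemma~\ref{lem:growth} is in the spirit of \cite{FSY99}. The main point of Theorem~\ref{thm:half} is the converse implication, with its threshold $1/2$. The converse results we know for the heat equation, such as \cite{HLN04,Eng17}, hold in every dimension but assume in advance that the boundary is flat. We assume only semicontinuity. The pairing of a growth estimate with a non-degeneracy estimate is standard for obstacle problems \cite{Caf98}.

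We treat a single boundary and a point initial condition. For H\"older exponents below $1/2$ we characterise only the one-sided bound.

Section~\ref{sec:obs} introduces the obstacle problem, and Section~\ref{sec:tools} collects the estimates that are used more than once. Sections~\ref{sec:cont}, \ref{sec:zero} and~\ref{sec:half} contain the proofs of the three theorems. Some routine verifications are left to Section~\ref{sec:app}.

\section{The obstacle problem}\label{sec:obs}

Fix a boundary $b$ with first-passage law $\mu$. Let $W$ be an auxiliary standard Brownian motion, let $p_t$ be the density of $W_t$, and let $\bar\Phi(z)=\P(W_1>z)$. By lower semicontinuity,
\[
\{\tau>t\}=\{B_s<b_s\ \ \forall s\in(0,t]\},\qquad B_\tau\ge b_\tau\ \text{ on }\{0<\tau<T\}.
\]
For the same reason the minimum
\[
\bm(t,h)=\min_{[t-h,t]}b,\qquad 0<h<t,
\]
is attained, and $\bm(t,h)\nearrow b_t$ as $h\searrow0$.

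Define the density of the surviving mass and its integral by
\[
u(x,t)=p_t(x)\,\P(\tau>t\mid B_t=x),\qquad
w(x,t)=\int_x^\infty u(y,t)\,\dd y=\P(\tau>t,\ B_t>x).
\]
The conditional probability refers to the Brownian bridge, so $u$ is defined at every point. We set $w(\infty,t)=0$. Formally, $w$ solves
\begin{equation}\label{obst}
\begin{cases}
w\ge0, & \text{on }\R\times(0,T),\\
\partial_tw=\frac12\partial_x^2w-\mu, & \text{where }w>0,\\
w(\cdot,0)=\mathbf 1_{(-\infty,0)},
\end{cases}
\end{equation}
where $\mu$ acts in the time variable, and $b$ is the edge of the set $\{w>0\}$. When $\mu$ is exponential with mean one, $1-e^tw$ is the counterpart of the cumulative mass studied in \cite{BBNP21}.

We do not need a solution theory for \eqref{obst}, only comparisons with two linear flows started from $w(\cdot,s)$. One is the heat flow on $\R$. The other is the heat flow on $(-\infty,z]$ with a Neumann condition, whose value at the point $z$ is
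\begin{equation}\label{Pi}
\Pi(s,t,z):=\E\,w\big(z-|W_{t-s}|,\,s\big)=\P\Big(\tau>s,\ \max_{[s,t]}B\ge z\Big).
\end{equation}
The second equality is the reflection principle. It shows that $\Pi$ is non-increasing in $s$ and in $z$, and that $w(z,s')\le\Pi(s,t,z)$ for $s'\in[s,t]$.

\begin{prop}\label{prop:basic}
Let $0<s<t<T$.
\begin{itemize}
\item[(a)] $u(x,t)>0$ if and only if $x<b_t$.
\item[(b)] The function $x\mapsto u(x,t)/p_t(x)$ is non-increasing.
\item[(c)] For every $x\in\R$ and every stopping time $\sigma\le t-s$ of $W$,
\[
u(x,t)=\E\big[u(x+W_\sigma,t-\sigma);\ x+W_r<b_{t-r}\ \ \forall r\le\sigma\big].
\]
\item[(d)] For $0<h\le t-s$,
\begin{equation}\label{sand}
\E\,w(b_t-W_{t-s},s)\le\mu((s,t]),\qquad
\mu((t-h,t])\le\Pi\big(s,t,\bm(t,h)\big).
\end{equation}
\end{itemize}
\end{prop}

The proof is in Section~\ref{sec:app}. We record two consequences. Since $w$ is non-increasing in $x$, the first inequality in \eqref{sand} gives
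\begin{equation}\label{cut}
\bar\Phi(K)\;w\big(b_t-K\sqrt{t-s},\,s\big)\le\mu((s,t]),\qquad K\ge0 .
\end{equation}
Also, if $b$ is bounded on a compact interval $U\subset(0,T)$, then by (a) and (b) there is $\kappa>0$ such that
\begin{equation}\label{mono}
u(x',t)\ge\kappa\,u(x,t)\qquad\text{for }t\in U\text{ and }\min_Ub-1\le x'\le x .
\end{equation}

\section{Toolbox}\label{sec:tools}

\subsection{Gaussian estimates}

\begin{lem}\label{lem:gauss}
Let $h,\rho>0$. For $y,z\ge0$,
\begin{equation}\label{tail}
\P(|W_h|>y+z)\le e^{-z^2/2h}\,\P(|W_h|>y).
\end{equation}
For a Lipschitz function $\gamma:[0,h]\to\R$ with $\gamma(0)=0$,
\begin{equation}\label{tube}
\P\Big(\max_{[0,h]}|W-\gamma|<\rho\Big)\ge e^{-\frac12\int_0^h\dot\gamma^2}\ \P\Big(\max_{[0,1]}|W|<\rho/\sqrt h\Big).
\end{equation}
\end{lem}

These standard bounds are checked in Section~\ref{sec:app}. Write $\Pi(s,t,z)=\int u(x,s)\P(|W_{t-s}|>z-x)\,\dd x$ and split the integral at $y<z$. Then \eqref{tail} gives
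\begin{equation}\label{split}
\Pi(s,t,z)\le w(y,s)+e^{-(z-y)^2/2(t-s)}\,\Pi(s,t,y).
\end{equation}

\subsection{Comparing consecutive time scales}

If the boundary was much lower a short time ago, then little mass can be lost now.

\begin{lem}\label{lem:step}
Let $0<2h<t<T$ and $\ell(t,h)<\infty$. Then $\bm(t,h)<\infty$. If $\Delta:=\bm(t,h)-\bm(t,2h)$ is positive, there is $s\in[t-2h,t-h)$ such that $b_s=\bm(t,2h)$ and
\[
\mu((t-h,t])\le\E\big[w(b_s+\Delta-|W_{t-s}|,\,s);\ |W_{t-s}|>\Delta\big].
\]
\end{lem}

\begin{proof}
If $b=\infty$ throughout $[t-h,t]$, then $\mu((t-h,t])=0$. This proves the first claim. If $\Delta>0$, the minimum of $b$ on $[t-2h,t]$ is attained at some $s<t-h$. Apply the second inequality in \eqref{sand}, and recall that $w(x,s)=0$ for $x\ge b_s$.
\end{proof}

To add up over scales we use the following fact. If $\phi\ge0$ is non-increasing on $(0,\delta]$ and $h_k=2^{-k}\delta$, then
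\begin{equation}\label{dyad}
2\sum_{k\ge1}\sqrt{h_k\,\phi(h_k)}\le4\int_0^\delta\sqrt{\phi(h)/h}\;\dd h .
\end{equation}
Indeed, the integral over $[h_{k+1},h_k]$ is at least $(2-\sqrt2)\sqrt{h_k\phi(h_k)}$.

The next lemma goes in the opposite direction.

\begin{lem}\label{lem:lower}
Let $0<s<t<T$, $b_t<\infty$ and $y\le\min_{[s,t]}b$. Put $h_k=2^{-k}(t-s)$ and
\[
g_0=y,\qquad g_k=\bm(t,h_{k-1})\ \ (k\ge1),\qquad\Delta_k=g_{k+1}-g_k\ge0,
\]
and let $q=\P\big(\tau>s,\ y-2\sqrt{h_0}\le B_s\le y-\sqrt{h_0}\big)$, which is positive. There is a universal constant $C$ such that, for all $k\ge0$,
\begin{equation}\label{low1}
\ell(t,h_k)\le\log\frac1q+C(k+1)+C\sum_{j=0}^{k+1}\frac{\Delta_j^2}{h_j}.
\end{equation}
Moreover, for $\lambda\ge0$, $n\ge0$ and $Q=(\log(1/q)-\lambda)_+$,
\begin{equation}\label{low2}
\int_0^{h_n}\sqrt{\frac{(\ell(t,h)-\lambda)_+}{h}}\;\dd h\le C\sqrt{h_n(Q+n+1)}+C\,(b_t-y).
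\end{equation}
\end{lem}

\begin{proof}
Positivity of $q$ follows from Proposition~\ref{prop:basic}(a). Let $t_j=t-h_j$ and $A_j=[g_j-2\sqrt{h_j},\,g_j-\sqrt{h_j}]$.

Suppose that $\tau>t_j$ and $B_{t_j}\in A_j$. Consider the segment joining $(t_j,B_{t_j})$ to the midpoint of $A_{j+1}$ at time $t_{j+1}$. Its height is at most $g_{j+1}-\sqrt{h_j}$, whereas $b\ge g_{j+1}$ on $[t_j,t_{j+1}]$. Its increment has absolute value at most $\Delta_j+\sqrt{h_j}$, and its duration is $h_{j+1}$. If $B$ stays within $\frac12\sqrt{h_{j+1}}$ of the segment, then $\tau>t_{j+1}$ and $B_{t_{j+1}}\in A_{j+1}$. By \eqref{tube}, this has conditional probability at least $c\exp(-2\Delta_j^2/h_j)$, with $c>0$ universal.

Now suppose that $\tau>t_k$ and $B_{t_k}\in A_k$. Choose $s^*\in[t_{k+1},t]$ with $b_{s^*}=g_{k+2}$. If $B_{s^*}\ge g_{k+2}$, then $\tau\in(t_k,t]$. Since $s^*-t_k\ge h_{k+1}$, this has conditional probability at least
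\[
\bar\Phi\Big(\frac{\Delta_k+\Delta_{k+1}+2\sqrt{h_k}}{\sqrt{h_{k+1}}}\Big).
\]
We multiply these bounds and use $\bar\Phi(z)\ge ce^{-z^2}$ for $z\ge0$. This gives \eqref{low1}.

For $h\in[h_{k+1},h_k]$ we have $\ell(t,h)\le\ell(t,h_{k+1})$. By \eqref{low1} and subadditivity of the square root,
\[
\int_{h_{k+1}}^{h_k}\sqrt{\frac{(\ell(t,h)-\lambda)_+}{h}}\;\dd h
\le C\sqrt{h_k(Q+k+1)}+C\sum_{j=0}^{k+2}2^{(j-k)/2}\Delta_j .
\]
Sum over $k\ge n$ and exchange the order of summation in the last term. Since $\sum_{j\ge0}\Delta_j=b_t-y$, we obtain \eqref{low2}.
\end{proof}

\subsection{Growth away from the free boundary}

The results of this subsection are needed only for Theorem~\ref{thm:half}. When $b_t<\infty$ and $r^2<t$, write
\[
m_t(r)=\mu((t-r^2,t]),\qquad \Psi_t(r)=\Pi(t-r^2,\,t,\,b_t-r).
\]
Both are non-decreasing in $r$, and $w(b_t-r,s)\le\Psi_t(r)$ for $s\in[t-r^2,t]$.

\begin{lem}\label{lem:growth}
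Let $b_t<\infty$ and $r_0^2<t$, and let $\Lambda$ be a positive function on $\mathcal R=\{2^{-k}r_0:k\ge0\}$. Suppose that there are constants $D\ge1$ and $(D_K)_{K\ge1}$ such that $\Lambda(r_0)\ge1/D$ and, for all $r\in\mathcal R$ and $K\ge1$,
\[
\Lambda(r)\le D\,\Lambda(r/2),\qquad w(b_t-Kr,\,t-r^2)\le D_K\,\Lambda(r).
\]
Then $\Psi_t\le C\Lambda$ on $\mathcal R$, where $C$ depends only on these constants.
\end{lem}

\begin{proof}
Choose $K=2^n$ with $D^ne^{-(K-1)^2/2}\le1/2$. For $r\in\mathcal R$ with $Kr\le r_0$, inequality \eqref{split} and the monotonicity of $\Pi$ give
\[
\Psi_t(r)\le w(b_t-Kr,\,t-r^2)+e^{-(K-1)^2/2}\,\Psi_t(Kr).
\]
Since $\Lambda(Kr)\le D^n\Lambda(r)$, the ratio $F=\Psi_t/\Lambda$ satisfies $F(r)\le D_K+\frac12F(Kr)$. For the remaining $r\in\mathcal R$ we have $F(r)\le D^{n+1}$, because $\Psi_t\le1$. By induction, $F\le2D_K+D^{n+1}$.
\end{proof}

\begin{lem}\label{lem:G}
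Let $b_t<\infty$ and $r_0^2<t$. Suppose that $m_t(r_0)\ge1/D$, and that $m_t(2r)\le D\,m_t(r)$ for all $r\le r_0/2$. Then there are $C$ and $N'$, depending only on $D$, such that for $0<r\le R\le r_0$ and $y\ge0$,
\begin{equation}\label{G}
\Psi_t(R)\le C\,(R/r)^{N'}m_t(r),\qquad w(b_t-y,t)\le C\,(1+y/r)^{N'}m_t(r).
\end{equation}
\end{lem}

\begin{proof}
With $N'=\log_2D$ we have $m_t(R)\le D(R/r)^{N'}m_t(r)$. By \eqref{cut}, Lemma~\ref{lem:growth} applies with $\Lambda=m_t$ and $D_K=1/\bar\Phi(K)$. Rounding $R$ up to an element of $\mathcal R$ gives the first bound. The second follows from it when $y\le r_0$, by taking $R=\max(y,r)$. When $y>r_0$, use $w\le1\le D\,m_t(r_0)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cont}: Continuity at positive times}\label{sec:cont}

\subsection{The one-sided bound and finiteness}

Let $0<\delta<t$ and suppose that $\I(t,\delta)<\infty$. Since $\ell(t,\cdot)$ is non-increasing, it is finite everywhere. Apply Lemma~\ref{lem:step} with $h\le\delta/2$. Using $w\le1$, $t-s\le2h$ and \eqref{tail}, we get $\mu((t-h,t])\le e^{-\Delta^2/4h}$. In other words,
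\[
\bm(t,h)-\bm(t,2h)\le2\sqrt{h\,\ell(t,h)} .
\]
We sum over $h=2^{-k}\delta$, $k\ge1$. By \eqref{dyad}, and because $\bm(t,h)\to b_t$,
\begin{equation}\label{onesided}
b_t\le\bm(t,\delta)+4\,\I(t,\delta)<\infty .
\end{equation}
This proves the second itemised statement, which is trivial when the integral is infinite. It also proves one half of the first. For the other half, suppose that $b_t<\infty$, and use \eqref{low2} with $s=t/2$, $y=\bm(t,t/2)$ and $\lambda=n=0$. This gives $\I(t,t/2)<\infty$, and then $\I(t,t)<\infty$ by monotonicity of $\ell$.

\subsection{The criterion is sufficient}

Assume \eqref{crit}. By \eqref{onesided}, $b_{t_0}<\infty$. We first exclude a downward jump, by showing that
\begin{equation}\label{nojump}
\liminf_{s\nearrow t_0}b_s=b_{t_0}.
\end{equation}
If \eqref{nojump} fails, then by lower semicontinuity there are $y>b_{t_0}$ and $s<t_0$ such that $b>y$ on $[s,t_0)$. By Proposition~\ref{prop:basic}(a), the event $\{\tau>s,\,B_s<y\}$ has positive probability. Given this event, $B$ has positive probability of staying below $y$ on $[s,t_0]$ and ending above $b_{t_0}$. Then $\tau=t_0$, which contradicts $\mu(\{t_0\})=0$.

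Let $\eta>0$. By \eqref{crit} and \eqref{nojump}, there is $s<t_0$ such that $b_s\le b_{t_0}+\eta$, and such that $\I(t,t-s)\le\eta$ whenever $|t-t_0|<t_0-s$. For these $t$, inequality \eqref{onesided} gives $b_t\le b_{t_0}+5\eta$. So $b$ is upper semicontinuous at $t_0$, and hence continuous there.

\subsection{The criterion is necessary}\label{sec:nec}

Suppose that $b$ is finite and continuous at $t_0$. Then $\tau=t_0$ forces $B_{t_0}=b_{t_0}$, so $\mu(\{t_0\})=0$.

Let $\eta>0$, and fix $s<t_0<t_1$ such that $|b-b_{t_0}|\le\eta$ on $[s,t_1]$. For $t$ near $t_0$, we apply Lemma~\ref{lem:lower} with this $s$, with $y=b_{t_0}-\eta$ and with $\lambda=0$. As $s$ and $y$ are fixed, $q$ is a positive continuous function of $t$. Hence $Q$ is bounded by some $Q_0$ for $t$ near $t_0$. By \eqref{low2}, for every $n$,
\[
\limsup_{(t,\delta)\to(t_0,0)}\I(t,\delta)\le C\sqrt{2^{-n}(t_0-s)(Q_0+n+1)}+2C\eta .
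\]
The constant $C$ is universal. Letting $n\to\infty$ and then $\eta\to0$ gives \eqref{crit}.

\subsection{One-sided H\"older bounds}

If $\ell(t,h)\le C'h^{2\alpha-1}$, then $\I(t,\delta)\le\sqrt{C'}\delta^\alpha/\alpha$, and \eqref{onesided} gives the required bound on $b$.

Conversely, suppose that $b$ is finite and satisfies the one-sided bound on an interval $[s,t_1]$ with $s<t_0<t_1$. Then $b$ is bounded there. For $t$ near $t_0$, apply \eqref{low1} with $y=\min_{[s,t_1]}b$. As in Section~\ref{sec:nec}, $q$ is bounded below. Also $\Delta_0$ is bounded, and for $j\ge1$,
\[
\Delta_j\le b_t-\bm(t,h_{j-1})\le Ch_j^\alpha .
\]
Since $\alpha<1/2$, it follows that $\ell(t,h_k)\le Ch_k^{2\alpha-1}$. Monotonicity of $\ell$ extends this to all small $h$. This completes the proof of Theorem~\ref{thm:cont}.\qed

\begin{rmk}
The criterion \eqref{crit} also applies to the first-passage law $\tilde\mu$ of $B_t+\int_0^t\beta_s\,\dd s$, for any bounded progressively measurable drift $\beta$. Indeed, Girsanov's theorem and the Cauchy--Schwarz inequality give $\tilde\mu(A)\le C\mu(A)^{1/2}$ and $\mu(A)\le C\tilde\mu(A)^{1/2}$ for sets $A$ in a bounded time interval. So \eqref{crit} holds for $\tilde\mu$ if and only if it holds for $\mu$.
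\end{rmk}

\section{Proof of Theorem~\ref{thm:zero}: The limit at time zero}\label{sec:zero}

All limits in this section are taken as $t\searrow0$. For any boundary,
\begin{equation}\label{start}
\bar\Phi(b_t/\sqrt t)=\P(B_t\ge b_t)\le\mu((0,t])\to0 .
\end{equation}
In particular $b_t>0$ for small $t$. We consider only such $t$, and we put $y_t=\inf_{(0,t]}b\ge0$ and $\lambda=a^2/2t$.

\subsection{The criterion is sufficient}

Suppose that $\J_a(t)\to0$, and fix $\eta\in(0,1)$. Restricting the integral to $(0,\eta t)$ or to $(t/2,t)$, and using the monotonicity of $\ell$, we find that
\begin{equation}\label{rates}
\limsup\, t\,\ell(t,\eta t)\le\frac{a^2}2,\qquad \liminf\, t\,\ell(t,t/2)\ge\frac{a^2}2 .
\end{equation}

\paragraph{Step 1:} We show that $\liminf b_t\ge a$. This is known if $a=0$, so let $0<a'<a$. By \eqref{rates}, $\mu((t/2,t])\le e^{-a'^2/2t}$ for small $t$. Summing over the intervals $(2^{-k-1}t,2^{-k}t]$ gives $\mu((0,t])\le2e^{-a'^2/2t}$ for small $t$. Now \eqref{start} implies $\liminf b_t\ge a'$. Thus $\epsilon_t:=(a-y_t)_+$ tends to $0$.

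\paragraph{Step 2:} We show that $\limsup b_t\le a$. A path with $\tau\in(t-\eta t,t]$ reaches the level $\bm(t,\eta t)$ by time $t$. Hence $\bm(t,\eta t)^2\le2t\,\ell(t,\eta t)$, and by \eqref{rates},
\begin{equation}\label{coarse}
\limsup\,\bm(t,\eta t)\le a .
\end{equation}
For $h\le\eta t/2$ we apply Lemma~\ref{lem:step}, this time with the bound $w(x,s)\le e^{-\theta x+\theta^2s/2}$, where $\theta=a/t$. If $\Delta>0$, then
\begin{align*}
\mu((t-h,t])&\le e^{-\theta\bm(t,h)+\theta^2s/2}\,\E\big[e^{\theta|W_{t-s}|};\,|W_{t-s}|>\Delta\big]\\
&=2e^{-\theta\bm(t,h)+\theta^2t/2}\;\P\big(W_{t-s}+\theta(t-s)>\Delta\big)\\
&\le2\exp\Big(-\lambda+\frac{a\epsilon_t}{t}-\frac{(\Delta-2\theta h)_+^2}{4h}\Big),
\end{align*}
where we used $\bm(t,h)\ge a-\epsilon_t$ and $t-s\le2h$. Therefore
\[
\bm(t,h)-\bm(t,2h)\le\frac{2ah}{t}+2\sqrt{h\,(\ell(t,h)-\lambda)_+}+2\sqrt{\frac ht\,(a\epsilon_t+t)} .
\]
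We sum over $h=2^{-k}\eta t$, $k\ge1$, and use \eqref{dyad}, to get
\[
b_t\le\bm(t,\eta t)+2a\eta+4\J_a(t)+5\sqrt{a\epsilon_t+t}.
\]
By \eqref{coarse}, $\limsup b_t\le a+2a\eta$. As $\eta$ is arbitrary, $b_t\to a$.

\subsection{The criterion is necessary}

Suppose that $b_t\to a$, so that $y_t\to a$ as well. For all $h\le t$ we have $\ell(t,h)\ge\ell(t,t)\ge y_t^2/2t$. Hence the set of $h$ with $\ell(t,h)<\lambda$ contributes $o(1)$ to $\J_a(t)$.

For the remaining part, fix $\eta\in(0,1/2]$ and apply Lemma~\ref{lem:lower} with $s=(1-\eta)t$ and $y=y_t$. Then $h_0=\eta t$. We claim that for small $t$,
\begin{equation}\label{qzero}
q\ge c_\eta\,e^{-y_t^2/2s},
\end{equation}
where $c_\eta>0$ depends only on $\eta$. If $a=0$, then $y_t=0$ and
\[
q\ge\P\big(-2\sqrt{h_0}\le B_s\le-\sqrt{h_0}\big)-\mu((0,s]),
\]
which gives \eqref{qzero}. If $a>0$, then $y_t\ge\frac32\sqrt{h_0}$ for small $t$. In this case we apply \eqref{tube} to the segment from $(0,0)$ to $(s,y_t-\frac32\sqrt{h_0})$, with $\rho=\frac12\sqrt{h_0}$.

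By \eqref{qzero}, $tQ\le a^2\eta+o(1)$. Since $b_t-y_t\to0$, inequality \eqref{low2} with $n=0$ gives
\[
\int_0^{\eta t}\sqrt{(\ell(t,h)-\lambda)_+/h}\;\dd h\le Ca\eta+o(1).
\]
For $h\ge\eta t$, inequality \eqref{low1} with $k=0$ gives $t(\ell(t,h)-\lambda)_+\le a^2\eta+o(1)$. These values of $h$ therefore contribute at most $2a\sqrt\eta+o(1)$. Letting $\eta\to0$ shows that $\J_a(t)\to0$.\qed

\section{Proof of Theorem~\ref{thm:half}: H\"older exponent \texorpdfstring{$1/2$}{1/2}}\label{sec:half}

Under either condition of the theorem, $b$ is finite and continuous near $t_0$, and $\mu$ has no atom there. This follows from Theorem~\ref{thm:cont}, because \eqref{doub} excludes atoms and implies $\ell(t,h)\le C+N\log(1/h)$. We fix a compact interval $U$, centred at $t_0$, on which these properties and the assumed condition hold. We take $\kappa$ from \eqref{mono}.

All estimates below hold for $t$ in a neighbourhood of $t_0$ and for scales $r,R,h$ below a positive threshold. The neighbourhood and the threshold are reduced finitely many times. The constants $c,C$ do not depend on $t$ or on the scales.

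\subsection{From the law to the boundary}

Assume \eqref{doub}. The hypotheses of Lemma~\ref{lem:G} then hold with fixed $r_0$ and $D$, so we may use \eqref{G}.

\paragraph{Step 1:} We bound the upward motion of $b$. In the notation of Lemma~\ref{lem:step}, suppose that $\Delta>0$. By \eqref{G} at time $s$, the Cauchy--Schwarz inequality and \eqref{tail},
\[
\mu((t-h,t])\le C\,m_s(\sqrt h)\,\E\Big[\big(1+|W_{2h}|/\sqrt h\big)^{N'};\,|W_{2h}|>\Delta\Big]\le C\,m_s(\sqrt h)\,e^{-\Delta^2/8h}.
\]
But $m_s(\sqrt h)\le\mu((t-4h,t])\le D\,\mu((t-h,t])$, so $\Delta\le C\sqrt h$. Summing over dyadic scales, we obtain a constant $M$ such that
\begin{equation}\label{up}
b_t\le\bm(t,R^2)+MR .
\end{equation}

\paragraph{Step 2:} Next we prove a non-degeneracy estimate. Let $s=t-R^2$ and $A\ge M+1$, with $AR\le r_0$. By \eqref{sand}, \eqref{up}, \eqref{split} and \eqref{G},
\begin{align*}
m_t(R)\le\Pi(s,t,b_t-MR)&\le w(b_t-AR,s)+e^{-(A-M)^2/2}\,\Psi_t(AR)\\
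&\le w(b_t-AR,s)+CA^{N'}e^{-(A-M)^2/2}\,m_t(R).
\end{align*}
Fix $A$ so large that the last coefficient is at most $1/2$, and put $y=b_t-AR$. For small $R$, it follows from \eqref{mono} that
\begin{equation}\label{nondeg}
m_t(R)\le2w(y,s)\le2\kappa^{-1}(b_s-b_t+AR)\,u(y,s).
\end{equation}

\paragraph{Step 3:} We now show that a fall of the boundary removes a proportionate amount of mass. Keep $s$ and $y$ as in Step~2, and let $h\le R^2$.

Consider a path with $\tau>s$ and $B_s\in(b_{t+h}+R,\,y]$ which moves by less than $R$ during $[s,t]$. By \eqref{up} it survives until time $t$, and it then lies above $b_{t+h}$. By \eqref{mono}, $u(\cdot,s)\ge\kappa u(y,s)$ on the interval of starting points. Using \eqref{cut} with $K=0$, we obtain
\[
\mu((t,t+h])\ge\tfrac12\,w(b_{t+h},t)\ge c\,u(y,s)\big(b_t-b_{t+h}-(A+1)R\big).
\]
(If the interval is empty, the right hand side is not positive.) By \eqref{doub}, applied inside $J=(s,t+h]$, we also have $\mu((t,t+h])\le C(h/R^2)^{\frac12+\epsilon}m_t(R)$. We combine these two bounds with \eqref{nondeg} and divide by $u(y,s)>0$. The result is
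\begin{equation}\label{down}
b_t-b_{t+h}\le(A+1)R+C\Big(\frac h{R^2}\Big)^{\frac12+\epsilon}\big(b_{t-R^2}-b_t+AR\big).
\end{equation}

\paragraph{Step 4:} Let $k(t,h)=(b_t-b_{t+h})_+/\sqrt h$. Fix $L\ge2$ with $CL^{-\epsilon}\le1/2$, where $C$ is the constant in \eqref{down}, and take $R^2=Lh$. There are then $H_0>0$ and $C_1<\infty$ such that
\[
k(t,h)\le C_1+\tfrac12\,k(t-Lh,\,Lh)\qquad\text{if }|t-t_0|\le3H_0\text{ and }Lh\le H_0 .
\]
Start from any $(t,h)$ with $|t-t_0|\le H_0$ and $Lh\le H_0$, and iterate for as long as the condition on the second argument holds. The first argument decreases by at most $2H_0$ in total. At the end the second argument exceeds $H_0/L$, so the final value of $k$ is at most $(\max_Ub-\min_Ub)\sqrt{L/H_0}$. Hence $k(t,h)$ is bounded. Together with \eqref{up}, this shows that $b$ is $\frac12$-H\"older near $t_0$.

\subsection{From the boundary to the law}

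Assume that $|b_t-b_s|\le M|t-s|^{1/2}$ on $U$, where $M\ge1$ is a power of $2$.

\paragraph{Step 1:} We first prove that $m_t$ is doubling. Let
\[
V_r=[\,b_t-(M+2)r,\ b_t-(M+1)r\,],\qquad \Gamma_t(r)=\P\big(\tau>t-r^2,\ B_{t-r^2}\in V_r\big).
\]
We claim that for each $K\ge M+2$ there is $c_K>0$ such that
\begin{equation}\label{harn}
\Gamma_t(r/2)\ge c_K\,\P\big(\tau>t-r^2,\ -Kr\le B_{t-r^2}-b_t\le-(M+1)r\big).
\end{equation}
Given $x\in[-Kr,-(M+1)r]$, consider the curve whose height at time $t-\sigma$ is $b_t+\gamma(\sigma)$, where
\[
\gamma(\sigma)=-(M+\tfrac32)\sqrt\sigma+\big(x+(M+\tfrac32)r\big)\frac{4\sigma-r^2}{3r^2},\qquad \frac{r^2}4\le\sigma\le r^2 .
\]
It runs from $b_t+x$ to the midpoint of $V_{r/2}$. The second term is at most $\frac12\sqrt\sigma$, so $\gamma(\sigma)\le-M\sqrt\sigma-r/2$. A path within $r/4$ of this curve therefore stays below $b$ and ends in $V_{r/2}$. Since $\int\dot\gamma^2$ is bounded in terms of $K$ and $M$, the claim follows from \eqref{tube}.

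Taking $K=M+2$ in \eqref{harn} gives $\Gamma_t(r)\le C\,\Gamma_t(r/2)$. By \eqref{mono}, and since $b_{t-r^2}\le b_t+Mr$, the surviving mass above $V_r$ at time $t-r^2$ is at most $\kappa^{-1}(2M+1)\Gamma_t(r)$. Together with \eqref{harn}, this yields
\[
w(b_t-Kr,\,t-r^2)\le D_K\,\Gamma_t(r/2)\qquad\text{for every }K\ge1 .
\]
For a fixed small $r_0$, the function $t\mapsto\Gamma_t(r_0/2)$ is positive by Proposition~\ref{prop:basic}(a). It is continuous, because $b$ is continuous and $\mu$ has no atom in $U$. So it is bounded below near $t_0$.

We can thus apply Lemma~\ref{lem:growth} with $\Lambda(r)=\Gamma_t(r/2)$. For $r\in\mathcal R$ with $2Mr\le r_0$, we obtain
\[
m_t(2r)\le\Psi_t(2Mr)\le C\,\Gamma_t(Mr)\le C\,\Gamma_t(r)\le C\,m_t(r).
\]
The first inequality comes from \eqref{sand} and the last from \eqref{cut}. Since $m_t$ is monotone, it follows that
\begin{equation}\label{back}
m_t(2r)\le C\,m_t(r)\qquad\text{for all small }r .
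\end{equation}
Also $m_t(r)\ge c\,\Gamma_t(r)$ is bounded below, uniformly in $t$, for each fixed small $r\in\mathcal R$. Hence Lemma~\ref{lem:G} applies after reducing $r_0$, and \eqref{G} holds.

\paragraph{Step 2:} We show that $w$ vanishes faster than linearly at the boundary. Let
\[
S(r)=\sup\{u(x,s):\ x\ge b_t-r,\ t-r^2\le s\le t\}.
\]
At a point $(x,s)$ of this region, apply Proposition~\ref{prop:basic}(c) with $\sigma=\min(r^2,\inf\{\rho:W_\rho=-r\})$. The integrand is at most $S(2r)$. It vanishes on the event
\[
\Big\{\min_{[0,r^2]}W>-r,\ \ W_{r^2}\ge(2M+1)r\Big\},
\]
because $b_{s-r^2}\le b_t+2Mr$. The probability of this event is a constant $c>0$, so $S(r)\le(1-c)S(2r)$. Hence there is $\epsilon>0$ such that $S(r)\le C(r/R)^{2\epsilon}S(R)$ for $r\le R$.

By \eqref{mono}, for $(x,s)$ in the region defining $S(R)$ we have $\kappa R\,u(x,s)\le w(b_t-2R,s)\le\Psi_t(2R)$. So \eqref{G} gives $S(R)\le C\,m_t(R)/R$. We now use $w(b_t-y,t)\le yS(y)$ when $y\le R$, and \eqref{G} when $y>R$. This gives
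\begin{equation}\label{decay}
w(b_t-y,t)\le C\,(y/R)^{1+2\epsilon}(1+y/R)^{N'}m_t(R),\qquad y>0 .
\end{equation}

\paragraph{Step 3:} Let $h\le H=R^2$. By \eqref{sand} and \eqref{decay},
\begin{equation}\label{fwd}
\mu((t,t+h])\le\E\,w\big(b_t-\sqrt h\,(M+|W_1|),\,t\big)\le C\,(h/H)^{\frac12+\epsilon}\,\mu((t-H,t]).
\end{equation}
By \eqref{back}, and by \eqref{fwd} with $H=h$, adjacent intervals of equal length near $t_0$ have positive and comparable masses. So tripling an interval about its centre multiplies its mass by at most a constant. Iterating this gives the lower bound in \eqref{doub}.

For the upper bound, let $I\subset J$ have endpoints $t$ and $t+h$, and put $H=|J|$. Up to endpoints, $(t-H,t]$ is contained in $J\cup(J-H)$. Thus $\mu((t-H,t])\le C\mu(J)$, and \eqref{fwd} gives the upper bound in \eqref{doub}. This completes the proof of Theorem~\ref{thm:half}.\qed

\section{Appendix}\label{sec:app}

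\begin{proof}[Proof of Proposition~\ref{prop:basic}]
Given $B_t=x$, we can write $B_r=\beta_r+rx/t$, where $\beta$ is a Brownian bridge from $0$ to $0$. This path increases with $x$, which proves (b). Clearly $u(x,t)=0$ for $x\ge b_t$.

To finish the proof of (a), let $x<x'<b_t$. Since $\tau>0$ almost surely, there is $s'\in(0,t)$ with $\P(\tau>s')>0$. On $[s',t]$ the function $b$ is an increasing limit of continuous functions. So for each $z<b_{s'}$ there is a continuous path from $(s',z)$ to $(t,x')$ which stays a positive distance below $b$. Brownian motion started at $(s',z)$ remains in any uniform neighbourhood of this path with positive probability. Hence $w(x,t)>0$, and (b) gives $u(x,t)>0$.

For deterministic $\sigma$, formula (c) follows by conditioning the bridge on its position at time $t-\sigma$ and reversing its last piece, as in \cite[Section~6.1]{BBNP21}. This identity holds at every point $(x,t)$. The strong Markov property of $W$, applied to the formula with horizon $t-s$, therefore extends it to stopping times.

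For (d), note that $\E\,w(b_t-W_{t-s},s)=\P(\tau>s,\,B_t>b_t)$, and that this event implies $\tau\in(s,t]$. On the other hand, if $\tau\in(t-h,t]$, then $\tau>s$ and $B_\tau\ge b_\tau\ge\bm(t,h)$. The second inequality now follows from \eqref{Pi}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
For $x,z\ge0$ we have $p_h(x+z)\le e^{-z^2/2h}p_h(x)$. Integrating over $x>y$ gives \eqref{tail}. By the Cameron--Martin formula, the left hand side of \eqref{tube} equals
\[
e^{-\frac12\int_0^h\dot\gamma^2}\ \E\Big[e^{-\int_0^h\dot\gamma\,\dd W};\ \max_{[0,h]}|W|<\rho\Big].
\]
The event is invariant under $W\mapsto-W$. We may therefore replace the exponential inside the expectation by a hyperbolic cosine, which is at least $1$. Brownian scaling then gives \eqref{tube}.
\end{proof}

\begin{thebibliography}{BBNP21}

\bibitem[Anu80]{Anu80} S.~V. Anulova. On Markov stopping times with a given distribution for a Wiener process. \emph{Theory Probab. Appl.} 25, 1980.

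\bibitem[BBNP21]{BBNP21} J. Berestycki, \'E. Brunet, J. Nolen and S. Penington. A free boundary problem arising from branching Brownian motion with selection. \emph{Trans. Amer. Math. Soc.} 374, 2021.

\bibitem[Caf98]{Caf98} L.~A. Caffarelli. The obstacle problem revisited. \emph{J. Fourier Anal. Appl.} 4, 1998.

\bibitem[CCCS06]{CCCS06} L. Cheng, X. Chen, J. Chadam and D. Saunders. Analysis of an inverse first passage problem from risk management. \emph{SIAM J. Math. Anal.} 38, 2006.

\bibitem[CCCS11]{CCCS11} X. Chen, L. Cheng, J. Chadam and D. Saunders. Existence and uniqueness of solutions to the inverse boundary crossing problem for diffusions. \emph{Ann. Appl. Probab.} 21, 2011.

\bibitem[CCS22]{CCS22} X. Chen, J. Chadam and D. Saunders. Higher-order regularity of the free boundary in the inverse first-passage problem. \emph{SIAM J. Math. Anal.} 54, 2022.

\bibitem[EJ16]{EJ16} E. Ekstr\"om and S. Janson. The inverse first-passage problem and optimal stopping. \emph{Ann. Appl. Probab.} 26, 2016.

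\bibitem[Eng17]{Eng17} M. Engelstein. A free boundary problem for the parabolic Poisson kernel. \emph{Adv. Math.} 314, 2017.

\bibitem[Fer75]{Fer75} X. Fernique. R\'egularit\'e des trajectoires des fonctions al\'eatoires gaussiennes. In \emph{Lecture Notes in Math.} 480, Springer, 1975.

\bibitem[FGS86]{FGS86} E.~B. Fabes, N. Garofalo and S. Salsa. A backward Harnack inequality and Fatou theorem for nonnegative solutions of parabolic equations. \emph{Illinois J. Math.} 30, 1986.

\bibitem[FSY99]{FSY99} E.~B. Fabes, M.~V. Safonov and Y. Yuan. Behavior near the boundary of positive solutions of second order parabolic equations.~II. \emph{Trans. Amer. Math. Soc.} 351, 1999.

\bibitem[HLN04]{HLN04} S. Hofmann, J.~L. Lewis and K. Nystr\"om. Caloric measure in parabolic flat domains. \emph{Duke Math. J.} 122, 2004.

\bibitem[KK23]{KK23} A. Klump and M. Kolb. Uniqueness of the inverse first-passage time problem and the shape of the Shiryaev boundary. \emph{Theory Probab. Appl.} 67, 2023.

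\bibitem[KS25]{KS25} A. Klump and M. Savov. Conditions for existence and uniqueness of the inverse first-passage time problem applicable for L\'evy processes and diffusions. \emph{Ann. Appl. Probab.} 35, 2025.

\bibitem[KW80]{KW80} R. Kaufman and J.-M. Wu. Singularity of parabolic measures. \emph{Compositio Math.} 40, 1980.

\bibitem[Mer26]{Mer26} J. Mercer. Branching-selection particle systems and inverse first passage problems. arXiv:2606.13487, 2026.

\bibitem[Pes02]{Pes02} G. Peskir. On integral equations arising in the first-passage problem for Brownian motion. \emph{J. Integral Equations Appl.} 14, 2002.

\bibitem[Tal87]{Tal87} M. Talagrand. Regularity of Gaussian processes. \emph{Acta Math.} 159, 1987.

\bibitem[Wu79]{Wu79} J.-M. Wu. On parabolic measures and subparabolic functions. \emph{Trans. Amer. Math. Soc.} 251, 1979.

\bibitem[ZS09]{ZS09} C. Zucca and L. Sacerdote. On the inverse first-passage-time problem for a Wiener process. \emph{Ann. Appl. Probab.} 19, 2009.

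\end{thebibliography}

\end{document}
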